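\documentclass[preprint]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\begin{frontmatter}

\title{The Baire property and extension of mappings on finite products of pseudocompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a separately continuous real function on a product of pseudocompact spaces $X_1,\dots,X_n$. We prove that $\Phi$ has a separately continuous extension to $\beta X_1\times\dots\times\beta X_n$ if and only if it has the Baire property. Quasicontinuity, the Namioka property and density of the set of continuity points are equivalent to this, and so is Borel measurability when $n=2$. The earlier criteria, due to Reznichenko, ask for quasicontinuity of every partial function of two variables. The proof rests on a fact about arbitrary separately continuous maps from a finite product of regular feebly compact spaces to a regular space: nonempty preimages of open sets are nonmeager. As an application, a regular feebly compact semitopological group is a topological group if its multiplication is Borel or if it has countable tightness. The last statement answers a question of Tkachenko.
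\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $P=X_1\times\dots\times X_n$ be a product of topological spaces. A \emph{partial map} of $\Phi:P\to Y$ is a map obtained from $\Phi$ by fixing some of the variables, possibly none. The map $\Phi$ is \emph{separately continuous} if its partial maps of one variable are continuous. How much joint continuity such a map retains has been studied since Baire \cite{Baire}.

A map is \emph{quasicontinuous} if the preimage of each open set lies in the closure of its own interior. It has the \emph{Baire property} if the preimage of each open set differs from an open set by a meager set. Quasicontinuous maps and Borel maps have the Baire property.

For Tychonoff spaces $X_1,\dots,X_n$, $n\ge2$, and a separately continuous function $\Phi:P\to\R$, we compare five conditions.
\begin{itemize}
\item[$(C_1)$] $\Phi$ has the Baire property.
\item[$(C_2)$] $\Phi$ is quasicontinuous.
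\item[$(C_3)$] $\Phi$ is \emph{$2$-quasicontinuous}, that is, all its partial functions of two variables are quasicontinuous.
\item[$(C_4)$] $\Phi$ is continuous at all points of $D\times X_n$ for some dense $G_\delta$ set $D\subset X_1\times\dots\times X_{n-1}$ (the \emph{Namioka property} \cite{Namioka}).
\item[$(C_5)$] $\Phi$ has a separately continuous extension to $\beta X_1\times\dots\times\beta X_n$.
\end{itemize}

Suppose that the factors are pseudocompact. Then $(C_5)$ holds for continuous $\Phi$ \cite{R94,RU,R22a}, but it can fail for separately continuous $\Phi$ \cite{Korovin,R94}. Reznichenko proved that $(C_2)$, $(C_4)$ and $(C_5)$ are equivalent when $n=2$, and that $(C_3)$ and $(C_5)$ are equivalent for every $n$ \cite[Theorems 1 and 4]{R22}. The later papers \cite{R24a,R24b,R26} use the criteria in this form.

Our main result is that all five conditions are equivalent for every $n$ (Theorem~\ref{t:main}). This strengthens the theorem of \cite{R22} in two ways. First, already for $n=2$, quasicontinuity is replaced by mere measurability: a separately continuous function on a product of two pseudocompact spaces extends if and only if it is Borel (Theorem~\ref{t:borel}). Second, for $n\ge3$, a condition on every two-dimensional slice is replaced by one condition on $\Phi$. The slices are usually nowhere dense, so it is not evident that $(C_1)$ or $(C_2)$ says anything about them. Also, $P$ need not be pseudocompact, so one cannot group the variables and use the case $n=2$. The closest earlier result on measurability that we know is due to Mykhaylyuk \cite{Myk}: a separately continuous function of some Baire class on the product of a Baire space and a compact space has the Namioka property.

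The main tool is Theorem~\ref{t:cat}: under a separately continuous map on $P$, a nonempty preimage of an open set is nonmeager. This is a category version of Sierpi\'nski's theorem \cite{Sierp} that a separately continuous function on the plane is determined by its values on a dense set. We prove it in Section~\ref{s:cat} for regular feebly compact factors and regular ranges, which is the setting of \cite{R26}. Section~\ref{s:qc} derives quasicontinuity from it, and Section~\ref{s:ext} contains the extension theorems. Section~\ref{s:alg} deals with groups and Mal'tsev operations and answers part (b) of Tkachenko's problem \cite[Problem 3.19]{Tk}.

For undefined terms see \cite{Eng}. All spaces are nonempty, regular and $T_1$; pseudocompact spaces are Tychonoff. A space is \emph{feebly compact} if every sequence of nonempty open sets has an \emph{accumulation point}, that is, a point whose neighborhoods each meet infinitely many terms of the sequence. For Tychonoff spaces this is the same as pseudocompactness.

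\section{Preimages of open sets}\label{s:cat}

In this section and the next, $P=X_1\times\dots\times X_n$ is a product of feebly compact spaces with projections $\pi_i$, and $Y$ is an arbitrary regular space.

We write $A\Subset B$ for $\cl A\subset B$. For open sets $O,O'\subset Y$, we write $O\Subset_r O'$ if there are open sets
\[
O=O_0\Subset O_1\Subset\dots\Subset O_r=O'.
\]
By regularity, for every $r$ each point of $O'$ has an open neighborhood $O\Subset_rO'$. Put $\Ext O=Y\setminus\cl O$. If $O\Subset_rO'$, then $\Ext O'\Subset_r\Ext O$. As in \cite{R26}, such chains take the place of real functions.

A \emph{box} is a product of nonempty open subsets of the factors. If $B_k$ are boxes with $B_{k+1}\Subset B_k$, then $\bigcap_kB_k\ne\varnothing$, as one sees by taking an accumulation point in each factor. Hence $P$ is a Baire space. For $F\subset P$ we put
\[
[F]=\pi_1(F)\times\dots\times\pi_n(F).
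\]

For one factor and real functions, the first lemma is essentially the observation of Bareche and Bouziad \cite{BB} that pseudocompact spaces are $\sigma_{C(X)}$-$\beta$-defavorable.

\begin{lemma}\label{l:limit}
Let $B_k\subset P$ be boxes with $B_{k+1}\Subset B_k$, and let $p_k\in B_k$ for $k\in\omega$. Let $f:P\to Y$ be separately continuous and $O\Subset_nO'$. If $f([\{p_k:k\in\omega\}])\subset O$, then $f(p)\in O'$ for some $p\in\bigcap_kB_k$.
\end{lemma}

\begin{proof}
Let $O=O_0\Subset\dots\Subset O_n=O'$ and $A_i=\{\pi_i(p_k):k\in\omega\}$. For $i=1,\dots,n$ in turn we find $x_i\in\bigcap_k\pi_i(B_k)$ such that
\[
f(\{x_1\}\times\dots\times\{x_i\}\times A_{i+1}\times\dots\times A_n)\subset O_i.
\]
Then $p=(x_1,\dots,x_n)$ is as required.

Suppose that $x_1,\dots,x_{i-1}$ have been found. Enumerate the continuous maps
\[
x\mapsto f(x_1,\dots,x_{i-1},x,a),\qquad a\in A_{i+1}\times\dots\times A_n,
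\]
as $g_j$, $j\in\omega$, with repetitions if necessary. We have $g_j(A_i)\subset O_{i-1}$. So the open set
\[
W_k=\pi_i(B_k)\cap\bigcap_{j\le k}g_j^{-1}(O_{i-1})
\]
contains $\pi_i(p_k)$. Let $x_i$ be an accumulation point of $(W_k)_k$. Then $x_i\in\cl{\pi_i(B_{k+1})}\subset\pi_i(B_k)$ for all $k$, and $g_j(x_i)\in\cl{O_{i-1}}\subset O_i$ for all $j$.
\end{proof}

We shall prove by induction on $n$ that $P$ has the following property.
\begin{itemize}
\item[$(S)$] If $f$ is a separately continuous map from $P$ to a regular space, $O$ is open in that space, and an open set $W\subset P$ meets $f^{-1}(O)$, then $f^{-1}(O)$ is dense in some box contained in $W$.
\end{itemize}

For $E\subset P$ and a finite set $F\subset P$, put
\[
E_F=\{p\in P:[F\cup\{p\}]\subset E\}.
\]
Note that $E_\varnothing=E$, and that $E_F\ne\varnothing$ implies $[F]\subset E$.

\begin{lemma}\label{l:step}
Assume that $P$ has property $(S)$. Let $E=f^{-1}(O)$, where $f:P\to Y$ is separately continuous and $O$ is open. If $F$ is finite and $E_F$ is dense in a box $B$, then there are $p\in B$ and a box $B'\Subset B$ such that $E_{F\cup\{p\}}$ is dense in $B'$.
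\end{lemma}

\begin{proof}
Take $p\in B\cap E_F$ and put $F'=F\cup\{p\}$. Then $p\in E_{F'}$. Consider all maps $s:P\to P$ such that, for each $i$, the map $s$ either keeps the $i$th coordinate or replaces it by a fixed element of $\pi_i(F')$. There are finitely many of them, say $s_1,\dots,s_N$, and
\[
[F'\cup\{q\}]=\{s_1(q),\dots,s_N(q)\}\quad\text{for }q\in P.
\]
The map $g=(f\circ s_1,\dots,f\circ s_N):P\to Y^N$ is separately continuous, and $E_{F'}=g^{-1}(O^N)$. Apply $(S)$ to $g$, $O^N$ and an open neighborhood $W\Subset B$ of $p$.
\end{proof}

The next lemma carries density from one slice of a product to the product itself. The way its proof uses accumulation points comes from \cite[Lemma 1]{R22}. The sets $E_F$ allow this to be done in any number of variables and without assuming quasicontinuity.

\begin{lemma}\label{l:lift}
Assume that $P$ has property $(S)$. Let $Z$ be feebly compact, let $\Phi:P\times Z\to Y$ be separately continuous in its $n+1$ variables, and let $f=\Phi(\cdot,z_0)$, where $z_0\in Z$. Suppose that $O_j\Subset_{n+1}O_j'$ for $j=1,\dots,m$ and that each $f^{-1}(O_j)$ is dense in a box $B\subset P$. Then for every open $V\ni z_0$ there is a box contained in $B\times V$ in which all the sets $\Phi^{-1}(O'_j)$ are dense.
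\end{lemma}

\begin{proof}
Suppose not. Then every box in $B\times V$ contains a box that misses $\Phi^{-1}(O_j')$ for some $j$. Put $E^j=f^{-1}(O_j)$ and $B_0=B$. We construct boxes $B_k\subset P$, points $p_{j,k}\in B_k$, nonempty open sets $V_k\subset V$ and indices $j_k$. With $F_{j,k}=\{p_{j,l}:l<k\}$, they will satisfy the following for all $k\in\omega$ and $j\le m$:
\begin{itemize}
\item[(1)] $B_{k+1}\Subset B_k$;
\item[(2)] $(E^j)_{F_{j,k}}$ is dense in $B_k$;
\item[(3)] $\Phi([F_{j,k+1}]\times V_k)\subset O_j$;
\item[(4)] $\Phi(B_{k+1}\times V_k)\cap O'_{j_k}=\varnothing$.
\end{itemize}

Condition (2) holds for $k=0$. Suppose that it holds for some $k$. Apply Lemma~\ref{l:step} for $j=1,\dots,m$ in turn, shrinking the box each time. This gives points $p_{j,k}\in B_k$ and a box $B'\Subset B_k$ in which every $(E^j)_{F_{j,k+1}}$ is dense. In particular, $f([F_{j,k+1}])\subset O_j$. The sets $[F_{j,k+1}]$ are finite, so $z_0$ has an open neighborhood $V'\subset V$ with
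\[
\Phi([F_{j,k+1}]\times V')\subset O_j\quad\text{for all }j.
\]
Choose a box $B_{k+1}\times V_k\subset B'\times V'$ and an index $j_k$ satisfying (4). This completes the step.

Fix $j$ such that $N=\{k:j_k=j\}$ is infinite, and let $z_*$ be an accumulation point of $(V_k)_{k\in N}$. Choose an open set $O$ with $O_j\Subset O\Subset_nO_j'$. Each point $q$ of $[\{p_{j,k}:k\in\omega\}]$ belongs to $[F_{j,k+1}]$ for all large $k$. By (3), $\Phi(q,z_*)\in\cl{O_j}\subset O$. Lemma~\ref{l:limit}, applied to $\Phi(\cdot,z_*)$, gives $p\in\bigcap_kB_k$ with $\Phi(p,z_*)\in O'_j$. Since $\Phi(p,\cdot)$ is continuous, $\Phi(\{p\}\times V_k)$ meets $O_j'$ for some $k\in N$. This contradicts (4).
\end{proof}

\begin{proposition}\label{p:S}
Every finite product of feebly compact spaces has property $(S)$.
\end{proposition}

\begin{proof}
For one factor, $W\cap f^{-1}(O)$ is open. Suppose that $P$ has $n$ factors and property $(S)$, and that $Z$ is feebly compact. Let $\Phi:P\times Z\to Y$ be separately continuous, let $O'\ni\Phi(p_0,z_0)$ be open, and let $U\times V$ be a box containing $(p_0,z_0)$. Take an open set $O$ with $\Phi(p_0,z_0)\in O\Subset_{n+1}O'$. By $(S)$, the preimage of $O$ under $\Phi(\cdot,z_0)$ is dense in a box $B\subset U$. By Lemma~\ref{l:lift} with $m=1$, the set $\Phi^{-1}(O')$ is dense in a box contained in $B\times V$.
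\end{proof}

\begin{theorem}\label{t:cat}
Let $P$ be a finite product of feebly compact spaces and let $f:P\to Y$ be separately continuous. For all open sets $W\subset P$ and $O'\subset Y$, the set $W\cap f^{-1}(O')$ is either empty or nonmeager.
\end{theorem}

\begin{proof}
Let $q\in W\cap f^{-1}(O')$ and let $G_k$, $k\in\omega$, be dense open subsets of $P$. Take an open set $O$ with $f(q)\in O\Subset_nO'$, and put $E=f^{-1}(O)$. By Proposition~\ref{p:S}, $E$ is dense in a box $B_0\subset W$.

Suppose that $E_{F_k}$ is dense in $B_k$, where $F_k=\{p_l:l<k\}$. Lemma~\ref{l:step} gives $p_k\in B_k$ and a box $B'\Subset B_k$ in which $E_{F_{k+1}}$ is dense. Choose a box $B_{k+1}\subset B'\cap G_k$ and continue.

We obtain $[F_k]\subset E$ for all $k$, so $f([\{p_k:k\in\omega\}])\subset O$. By Lemma~\ref{l:limit}, $f^{-1}(O')$ meets $\bigcap_kB_k\subset W\cap\bigcap_kG_k$.
\end{proof}

\begin{cor}\label{c:sierp}
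Two separately continuous maps $f,g:P\to Y$ that agree on a comeager set are equal.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:cat} to $(f,g):P\to Y^2$ and the complement of the diagonal.
\end{proof}

\section{Quasicontinuous maps}\label{s:qc}

\begin{lemma}\label{l:two}
Let $f:P\to Y$ be separately continuous but not quasicontinuous. Then for every $r\ge1$ there are open sets $O\Subset_rO'$ and a box in which both $f^{-1}(O)$ and $f^{-1}(\Ext O')$ are dense.
\end{lemma}

\begin{proof}
There are a point $p$ and open sets $W\ni p$ and $O''\ni f(p)$ such that no box in $W$ is mapped into $O''$. Choose open sets with $f(p)\in O\Subset_rO'\Subset O''$. Then $f^{-1}(\Ext O')$ is dense in $W$. By Proposition~\ref{p:S}, $f^{-1}(O)$ is dense in some box in $W$.
\end{proof}

\begin{theorem}\label{t:qc}
Let $P$ be a product of $n$ feebly compact spaces and let $\Phi:P\to Y$ be separately continuous. The following are equivalent:
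\begin{itemize}
\item[(1)] $\Phi$ has the Baire property;
\item[(2)] $\Phi$ is quasicontinuous;
\item[(3)] every partial map of $\Phi$ is quasicontinuous.
\end{itemize}
\end{theorem}

\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ follow from the definitions.

$(1)\Rightarrow(2)$. Suppose that (2) fails. By Lemma~\ref{l:two}, there are disjoint open sets whose preimages $E$ and $E'$ are both dense in a box $B$. The set $E\cap B$ has the Baire property and is nonmeager by Theorem~\ref{t:cat}. So it is comeager in some box $B'\subset B$. Then $E'\cap B'$ is nonempty and meager, which contradicts Theorem~\ref{t:cat}.

$(2)\Rightarrow(3)$. We may assume that $n\ge2$. It suffices to fix one variable, say the last, and then iterate. Suppose that $f=\Phi(\cdot,z_0)$ is not quasicontinuous for some $z_0\in X_n$. Lemma~\ref{l:two} with $r=2n$ gives open sets $O\Subset_nO^*\Subset_nO'$ and a box in $X_1\times\dots\times X_{n-1}$ in which $f^{-1}(O)$ and $f^{-1}(\Ext O')$ are dense. We have
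\[
O\Subset_nO^*\qquad\text{and}\qquad\Ext O'\Subset_n\Ext O^*.
\]
By Lemma~\ref{l:lift} with $m=2$, there is a box $B\subset P$ in which both $\Phi^{-1}(O^*)$ and $\Phi^{-1}(\Ext O^*)$ are dense. Then $B$ meets $\Phi^{-1}(O^*)$ but misses its interior. This contradicts (2).
\end{proof}

Lemma~\ref{l:two} also gives a case in which quasicontinuity is automatic. For Tychonoff spaces the result follows from \cite[Corollary 1.9]{R94} and \cite[Theorem 1]{R22}. For regular ranges, the analogous statement with a separable factor was proved in \cite{R26}. Our proof adapts the iterated limit method of Grothendieck \cite{Groth} and Pryce \cite{Pryce}.

\begin{theorem}\label{t:tight}
Let $X$ and $Z$ be feebly compact, and let $Z$ have countable tightness. Then every separately continuous map $\Phi:X\times Z\to Y$ is quasicontinuous.
\end{theorem}

\begin{proof}
Suppose not. By Lemma~\ref{l:two}, there are open sets $O_0\Subset O_1\Subset O_2\Subset O_3$ and a box $U_0\times V_{-1}$ in which $\Phi^{-1}(O_0)$ and $\Phi^{-1}(\Ext O_3)$ are dense. Using the density of these two sets alternately, choose for $k\in\omega$ a point $x_k\in U_k$, a nonempty open set $V_k\Subset V_{k-1}$, a point $z_k\in V_k$ and a nonempty open set $U_{k+1}\subset U_k$ such that
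\[
\Phi(\{x_k\}\times V_k)\subset O_0,\qquad\Phi(U_{k+1}\times\{z_k\})\subset\Ext O_3.
\]
Fix a free ultrafilter $\mathcal U$ on $\omega$. For $C\subset Y$ put
\[
Z(C)=\bigl\{z\in Z:\{l:\Phi(x_l,z)\in C\}\in\mathcal U\bigr\}.
\]
Then $Z(Y\setminus C)=Z\setminus Z(C)$. By construction, $\bigcap_kV_k\subset Z(O_0)$ and $z_k\in Z(\Ext O_3)$ for all $k$.

We claim that for open sets $O,O'\subset Y$,
\begin{equation}\label{e:sep}
\cl O\cap\cl{O'}=\varnothing\quad\text{implies}\quad\cl{Z(O)}\cap Z(O')=\varnothing.
\end{equation}
Otherwise, by countable tightness, some $z\in Z(O')$ lies in the closure of a set $\{t_j:j\in\omega\}\subset Z(O)$. The open set
\[
W_k=\{x\in X:\Phi(x,z)\in O'\text{ and }\Phi(x,t_j)\in O\text{ for }j\le k\}
\]
is nonempty, since it contains $x_l$ for $\mathcal U$-almost all $l$. Let $x_*$ be an accumulation point of $(W_k)_k$. Then $\Phi(x_*,z)\in\cl{O'}$, and $\Phi(x_*,t_j)\in\cl O$ for all $j$. Continuity of $\Phi(x_*,\cdot)$ gives $\Phi(x_*,z)\in\cl O\cap\cl{O'}$. This proves \eqref{e:sep}.

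By \eqref{e:sep} for $O_2$ and $\Ext O_3$, the open set $V'_k=V_k\setminus\cl{Z(O_2)}$ contains $z_k$. Moreover,
\[
V_k'\subset Z(Y\setminus O_2)\subset Z(\Ext O_1).
\]
An accumulation point of $(V_k')_k$ therefore lies in $\cl{Z(\Ext O_1)}$. It also lies in $\bigcap_kV_k\subset Z(O_0)$. This contradicts \eqref{e:sep} for $\Ext O_1$ and $O_0$.
\end{proof}

\section{Extension of functions of several variables}\label{s:ext}

We use the following results of Reznichenko. Here $\mu Y$ is the Dieudonn\'e completion of $Y$; in particular, $\mu\R=\R$.

\begin{proposition}[{\cite[Proposition 1, Theorems 4 and 5]{R22}}]\label{p:R}
Let $X_1,\dots,X_n$ be pseudocompact, $n\ge2$, and let $Y$ be Tychonoff.
\begin{itemize}
\item[(a)] A separately continuous quasicontinuous function $X_1\times X_2\to\R$ has a separately continuous extension to $\beta X_1\times X_2$.
\item[(b)] A separately continuous map $\prod_iX_i\to Y$ has a separately continuous extension $\prod_i\beta X_i\to\mu Y$ if and only if it is $2$-quasicontinuous.
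\end{itemize}
\end{proposition}

We also need Namioka's theorem \cite{Namioka} for several compact factors. This is known (see \cite{Troallic,HT}). We include a short proof along the lines of Christensen \cite{Chr} and Saint-Raymond \cite{SR}.

\begin{proposition}\label{p:nam}
Let $Q$ be a product of $m\ge0$ compact spaces, let $L$ be compact, and let $\Psi:Q\times L\to\R$ be separately continuous in its $m+1$ variables. Then $\Psi$ is continuous at all points of $D\times L$ for some dense $G_\delta$ set $D\subset Q$.
\end{proposition}

\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. Let $m\ge1$. By the induction hypothesis, each function $\Psi(\cdot,y)$ is continuous at the points of a comeager subset of $Q$. So it has the Baire property, and it is quasicontinuous by Theorem~\ref{t:qc}.

Define $\psi:Q\to C(L)$ by $\psi(q)=\Psi(q,\cdot)$, and give $C(L)$ the supremum norm. Let $G_\varepsilon$ be the union of all boxes $B$ with $\operatorname{diam}\psi(B)\le2\varepsilon$. It suffices to show that every $G_\varepsilon$ is dense, for then we can take $D=\bigcap_{j\ge1}G_{1/j}$.

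Suppose that a box $B_0$ misses $G_\varepsilon$. Given $h\in C(L)$ and a box $B\subset B_0$, there are $q\in B$ and $y\in L$ with $|\Psi(q,y)-h(y)|>\varepsilon$. Since $\Psi(\cdot,y)$ is quasicontinuous, $\|\psi(\cdot)-h\|>\varepsilon$ on some box $B'\Subset B$.

Now suppose that $B_k$ is given, and pick $q_k\in B_k$. Let $\{h_{k,l}:l\in\omega\}$ list all polynomials with rational coefficients in the functions $\psi(q)$, $q\in[\{q_0,\dots,q_k\}]$. By the previous paragraph, there is a box $B_{k+1}\Subset B_k$ such that
\[
\|\psi(q)-h_{i,l}\|>\varepsilon\quad\text{for }q\in B_{k+1}\text{ and }i,l\le k.
\]
Let $q_*$ be a cluster point of $(q_k)_k$. Then $q_*\in\bigcap_kB_k$, so $\|\psi(q_*)-h_{i,l}\|>\varepsilon$ for all $i$ and $l$.

Put $A=[\{q_k:k\in\omega\}]$. If $\Psi(\cdot,y)$ and $\Psi(\cdot,y')$ agree on the product set $A$, then they agree on $\cl A$, as one sees by passing to the closure in one variable at a time. In particular, they agree at $q_*$. By the Stone--Weierstrass theorem, $\psi(q_*)$ belongs to the closed algebra generated by $\psi(A)$ and the constants. The functions $h_{i,l}$ are dense in this algebra, a contradiction.
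\end{proof}

\begin{theorem}\label{t:main}
Let $X_1,\dots,X_n$ be pseudocompact spaces, $n\ge2$, and let $\Phi:X_1\times\dots\times X_n\to\R$ be separately continuous. The following are equivalent:
\begin{itemize}
\item[(1)] $\Phi$ has the Baire property;
\item[(2)] the set of continuity points of $\Phi$ is dense;
\item[(3)] $\Phi$ is quasicontinuous;
\item[(4)] $\Phi$ is $2$-quasicontinuous;
\item[(5)] $\Phi$ has a separately continuous extension to $\beta X_1\times\dots\times\beta X_n$;
\item[(6)] for every $i$ there is a dense $G_\delta$ set $D\subset\prod_{j\ne i}X_j$ such that $\Phi$ is continuous at all points of $X_i\times D$;
\item[(7)] such a set $D$ exists for some $i$.
\end{itemize}
\end{theorem}

\begin{proof}
The implications $(6)\Rightarrow(7)\Rightarrow(2)$ are clear, and $(1)\Rightarrow(3)$ is part of Theorem~\ref{t:qc}.

$(2)\Rightarrow(1)$. The continuity points form a dense $G_\delta$ set, so the discontinuity points form a meager set. For open $O\subset\R$, every point of $\Phi^{-1}(O)$ outside the interior of $\Phi^{-1}(O)$ is a discontinuity point.

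$(3)\Rightarrow(5)$. Let $P=\prod_iX_i$ and $P'=\beta X_1\times X_2\times\dots\times X_n$. Define $\Phi':P'\to\R$ by extending each bounded continuous function $\Phi(\cdot,x_2,\dots,x_n)$ to $\beta X_1$. Let $j>1$, and fix all variables except the first and the $j$th. The resulting partial function of $\Phi$ is quasicontinuous by Theorem~\ref{t:qc}. By Proposition~\ref{p:R}(a), it has a separately continuous extension to $\beta X_1\times X_j$, which must be the corresponding partial function of $\Phi'$. Thus $\Phi'$ is separately continuous.

We check that $\Phi'$ is quasicontinuous, as in \cite[Proposition 3]{R22}. Let $W\subset P'$ be a box, $p\in W$, and $\Phi'(p)\in O\Subset O'$, where $O$ and $O'$ are open. By continuity in the first variable, $W\cap P$ meets $\Phi^{-1}(O)$. By (3), there is a box $B\subset W$ with $\Phi(B\cap P)\subset O$. Continuity in the first variable then gives $\Phi'(B)\subset\cl O\subset O'$.

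So $\Phi'$ satisfies (3) on a product of pseudocompact spaces. Repeating the argument for $X_2,\dots,X_n$ gives (5).

$(5)\Rightarrow(6)$. By Proposition~\ref{p:nam}, the extension is continuous at all points of $\beta X_i\times D'$ for some dense $G_\delta$ set $D'\subset\prod_{j\ne i}\beta X_j$. Every nonempty $G_\delta$ subset of $\beta X_j$ meets $X_j$, because $X_j$ is pseudocompact. Hence every nonempty $G_\delta$ subset of $\prod_{j\ne i}\beta X_j$ meets $\prod_{j\ne i}X_j$. It follows that $D=D'\cap\prod_{j\ne i}X_j$ is dense, as required.

Finally, $(4)\Leftrightarrow(5)$ is Proposition~\ref{p:R}(b).
\end{proof}

\begin{cor}\label{c:borel}
A separately continuous function on a finite product of pseudocompact spaces satisfies $(C_5)$ if it is Borel, or if it is the pointwise limit of a sequence of functions satisfying $(C_5)$.
\end{cor}

\begin{proof}
In both cases the function has the Baire property.
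\end{proof}

\begin{cor}\label{c:maps}
Let $X_1,\dots,X_n$ be pseudocompact, $n\ge2$, let $Y$ be Tychonoff, and let $\Phi:\prod_iX_i\to Y$ be separately continuous. Then the following are equivalent: $\Phi$ has the Baire property; $\Phi$ is quasicontinuous; $\Phi$ is $2$-quasicontinuous; $\Phi$ has a separately continuous extension $\prod_i\beta X_i\to\mu Y$.
\end{cor}

\begin{proof}
A map into a Tychonoff space is quasicontinuous if and only if its compositions with all continuous real functions are. So Theorem~\ref{t:main} shows that the second and third conditions are equivalent. Theorem~\ref{t:qc} and Proposition~\ref{p:R}(b) give the rest.
\end{proof}

For two factors, Borel measurability is also necessary. This direction concerns compact spaces only and uses a standard renorming argument (compare \cite{Edgar}). We do not assert it for $n\ge3$.

\begin{theorem}\label{t:borel}
Let $X$ and $Z$ be pseudocompact. A separately continuous function $\Phi:X\times Z\to\R$ has a separately continuous extension to $\beta X\times\beta Z$ if and only if it is Borel.
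\end{theorem}

\begin{proof}
Sufficiency is Corollary~\ref{c:borel}. For necessity we may assume that $X$ and $Z$ are compact. Composing with $\arctan$, we may also assume that $\Phi$ is bounded. Put $\varphi(x)=\Phi(x,\cdot)\in C(Z)$. The weak and pointwise topologies agree on bounded pointwise compact subsets of $C(Z)$ \cite{Groth}. So $\varphi$ is weakly continuous, and the closed linear span of $\varphi(X)$ is a weakly compactly generated Banach space. Such a space has an equivalent locally uniformly rotund norm $|\cdot|$ \cite{Troyanski}. For this norm, a net $g_\alpha$ converges to $g$ in norm whenever $g_\alpha\to g$ weakly and $|g_\alpha|\to|g|$.

For rational numbers $a<b$, let
\[
S_{a,b}=\{x\in X:a<|\varphi(x)|\le b\}\times Z.
\]
This is a difference of closed sets, since the norm is weakly lower semicontinuous. Let $O\subset\R$ be open and let $T_{a,b}$ be the interior of $\Phi^{-1}(O)\cap S_{a,b}$ relative to $S_{a,b}$. Each $T_{a,b}$ is Borel.

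Suppose that some $(x,z)\in\Phi^{-1}(O)$ belongs to no $T_{a,b}$. Then there is a net $(x_\alpha,z_\alpha)\to(x,z)$ outside $\Phi^{-1}(O)$ with $|\varphi(x_\alpha)|\to|\varphi(x)|$. Hence $\varphi(x_\alpha)\to\varphi(x)$ uniformly, and $\Phi(x_\alpha,z_\alpha)\to\Phi(x,z)\in O$. This is impossible, so $\Phi^{-1}(O)=\bigcup_{a,b}T_{a,b}$.
\end{proof}

Pseudocompact spaces $X$ and $Z$ form a \emph{Grothendieck pair} if every separately continuous function on $X\times Z$ satisfies $(C_5)$; see \cite{R94} and \cite[Theorem 1]{R22}.

\begin{cor}\label{c:pair}
For pseudocompact spaces $X$ and $Z$, the following are equivalent:
\begin{itemize}
\item[(1)] $(X,Z)$ is a Grothendieck pair;
\item[(2)] every separately continuous function on $X\times Z$ is Borel;
\item[(3)] every separately continuous function on $X\times Z$ has the Baire property;
\item[(4)] every separately continuous function on $X\times Z$ that vanishes on a dense set is zero.
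\end{itemize}
\end{cor}

\begin{proof}
By Theorems~\ref{t:main} and~\ref{t:borel}, each of (1)--(3) says that all separately continuous functions are quasicontinuous. This implies (4). Conversely, let $\Phi$ be separately continuous and not quasicontinuous. By Lemma~\ref{l:two}, there are an open set $O\subset\R$ and a box $B$ in which both $\Phi^{-1}(O)$ and its complement are dense. Take a continuous function $u$ that vanishes outside $B$ and equals $1$ at some point of $B\cap\Phi^{-1}(O)$. Then $p\mapsto u(p)\operatorname{dist}(\Phi(p),\R\setminus O)$ violates (4).
\end{proof}

\begin{remark}
Not every pair of pseudocompact spaces is a Grothendieck pair \cite{Korovin,R94}. So condition $(C_1)$ is not automatic, and ``comeager'' cannot be replaced by ``dense'' in Corollary~\ref{c:sierp}.

Pseudocompactness cannot be weakened in Theorem~\ref{t:main}, by the usual iterated limit example. Let $X$ and $Z$ be Tychonoff, with $X$ not pseudocompact and $Z$ infinite. Take sequences of continuous functions $u_k:X\to[0,1]$ and $v_l:Z\to[0,1]$, each with pairwise disjoint supports, such that the supports of the $u_k$ are locally finite and $u_k(x_k)=v_l(z_l)=1$ for some points $x_k,z_l$. The function $\Phi(x,z)=\sum_{l\le k}u_k(x)v_l(z)$, summed over all pairs $l\le k$, is bounded and continuous. The two iterated limits of $\Phi(x_k,z_l)$ are $0$ and $1$, so $(C_5)$ fails.
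\end{remark}

\section{Feebly compact groups and Mal'tsev operations}\label{s:alg}

A \emph{semitopological group} is a group with a topology in which multiplication is separately continuous. A regular feebly compact semitopological group with quasicontinuous multiplication is a topological group. This follows from Moors' theorem \cite[Theorem 1]{Moors}, since regular feebly compact spaces are $\Delta$-nonmeager; see \cite[Sections 1 and 4]{R26}. The pseudocompact case is also in \cite[Theorem 7]{R22}.

\begin{theorem}\label{t:group}
For a regular feebly compact semitopological group $G$, the following are equivalent:
\begin{itemize}
\item[(1)] $G$ is a topological group;
\item[(2)] the multiplication $G\times G\to G$ is Borel;
\item[(3)] the multiplication has the Baire property.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly $(1)\Rightarrow(2)\Rightarrow(3)$. If (3) holds, the multiplication is quasicontinuous by Theorem~\ref{t:qc}, and (1) follows from the result just quoted.
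\end{proof}

Tkachenko \cite[Problem 3.19]{Tk} asked whether a regular feebly compact semitopological group is a topological group if it (a) is separable, (b) has countable tightness, or (c) is a $k$-space. For Tychonoff groups all three answers are positive \cite{R94}. Part (a) was answered positively in \cite{R26}. Theorem~\ref{t:tight} and the result quoted above answer part (b). Our arguments do not settle part (c).

\begin{cor}\label{c:tk}
Every regular feebly compact semitopological group of countable tightness is a topological group.
\end{cor}

A \emph{Mal'tsev operation} on $X$ is a map $M:X^3\to X$ with $M(x,y,y)=M(y,y,x)=x$ for all $x,y\in X$.

\begin{theorem}\label{t:malcev}
Let $M$ be a separately continuous Mal'tsev operation on a pseudocompact space $X$. The following are equivalent:
\begin{itemize}
\item[(1)] $M$ has the Baire property;
\item[(2)] $M$ is quasicontinuous;
\item[(3)] $M$ extends to a separately continuous Mal'tsev operation on $\beta X$.
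\end{itemize}
Under these conditions $\beta X$ is a Dugundji compactum.
\end{theorem}

\begin{proof}
By Corollary~\ref{c:maps}, each of (1) and (2) is equivalent to $2$-quasicontinuity of $M$. By \cite[Theorem 8]{R22}, $2$-quasicontinuity of $M$ is equivalent to (3) and implies that $\beta X$ is a Dugundji compactum.
\end{proof}

\begin{cor}
If a pseudocompact space $X$ admits a separately continuous Borel Mal'tsev operation, then $\beta X$ is a Dugundji compactum.
\end{cor}

\end{document}
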